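\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Recruit}{\textsc{Recruit}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\Spread}{\textsc{Spread}}

\begin{document}

\title{The Exact Leading Constant for Gossip with Direct Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random phone call model with direct addressing, each of $n$ nodes places one call per round, either to a random node or to a node whose ID it has learned. Haeupler and Malkhi [PODC 2014] showed that a rumor can be spread in this model in $O(\log\log n)$ rounds with $O(1)$ messages per node on average, and that $0.99\log\log n$ rounds are necessary.

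\smallskip
We close the constant-factor gap between these bounds. The optimal number of rounds is
\[
\log_\lambda\log n\pm O(\log\log\log n)=(2.0806\ldots+o(1))\log_2\log_2 n,
\]
where $\lambda=1.3953\ldots$ is the positive root of $\lambda^4=2\lambda+1$. Our algorithm is address-oblivious and fault-tolerant, and it keeps the optimal message- and bit-complexity. Our lower bound applies to all algorithms in the model, even with messages of unbounded size.
\end{abstract}

\section{Introduction}

A gossip algorithm spreads a rumor through a network while letting each node start only one conversation per round. This limit keeps the algorithms simple and robust, and the basic question is how much time it costs.

In the \emph{random phone call model} each call goes to a uniformly random node. Spreading a rumor then takes $\Theta(\log n)$ rounds, and for the PUSH protocol the leading constant has long been known \cite{Pittel}. The number of messages needed was studied by Karp et al.\ \cite{KSSV} and later by Mercier et al.\ \cite{MHM}. A separate line of work treats gossip on general graphs; see \cite{DMP} for recent results.

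With \emph{direct addressing} a node may also call any node whose ID it has learned. Avin and Els\"asser \cite{AE} found that this allows $O(\sqrt{\log n})$ rounds. Haeupler and Malkhi then determined the order of growth.

\begin{theorem}[Theorems 2 and 3 of \cite{HM}]
With direct addressing, a fault-tolerant gossip algorithm can spread a rumor of $b=\Omega(\log n)$ bits, with high probability, in $O(\log\log n)$ rounds using $O(1)$ messages per node on average and $O(nb)$ bits. Every algorithm needs at least $0.99\log\log n$ rounds.
\end{theorem}

We know of no later improvement of either bound. The algorithm of \cite{HM} runs several phases of $\Theta(\log\log n)$ rounds each, with unspecified constants. The lower bound rests on the fact that the distance over which a node has knowledge at most doubles per round. That argument also covers nodes that place many calls per round, so it cannot detect the cost of having only one.

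\subsection{Our Results}

Throughout, $\lambda=1.3953\ldots$ is the positive root of $\lambda^4=2\lambda+1$, and $\log$ is the binary logarithm. Thus $\log_\lambda\log n=(2.0806\ldots)\log\log n$.

\begin{theorem}\label{thm:main}
In the random phone call model with direct addressing there is an address-oblivious, fault-tolerant gossip algorithm that, with high probability, spreads a rumor of $b=\Omega(\log n)$ bits in
\[
\log_\lambda\log n+O(\log\log\log n)
\]
rounds, using $O(1)$ messages per node on average and $O(nb)$ bits in total. Every message other than the rumor has $O(\log n)$ bits.
\end{theorem}

No algorithm has a smaller leading constant, however much it communicates.

\begin{theorem}\label{thm:LB}
There is a constant $C$ such that the following holds for every gossip algorithm in this model. If IDs are assigned at random and the rumor starts at one node, then with probability $1-O(n^{-1/2})$ at most $n^{1/50}$ nodes know it after $\log_\lambda\log n-C\log\log\log n$ rounds. This is so even if messages are unbounded, the algorithm is not address-oblivious, and every call carries information in both directions.
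\end{theorem}

Both bounds come from the recurrence $s_{t+3}=s_{t-1}s_t^2$, where $s_t$ is roughly the number of nodes that can know a common ID after $t$ rounds. The results are asymptotic, and we do not determine the second-order term.

The algorithm takes three ideas from \cite{HM}: merging clusters by smallest ID, keeping most nodes idle to save messages, and a PUSH phase followed by a PULL phase to reach the idle nodes. Its relays resemble the connectors of \cite{AE}. The new parts are the pipelined merging schedule and the overlap of the PULL phase with it. The lower bound tracks the nodes affected by a change, including through messages that are not sent, as Cook, Dwork and Reischuk did for parallel machines \cite{CDR}. It also uses mass transport \cite{BLPS}, local simulation as in \cite{NO}, and parallel repetition for a single prover \cite[Appendix C.1]{Gol}.

\paragraph{Organization}
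Section~\ref{sec:model} fixes the model and Section~\ref{sec:clusterings} introduces our clustering primitives. Section~\ref{sec:build} builds large clusters quickly, and Section~\ref{sec:spread} uses them to inform all nodes. Section~\ref{sec:LB} proves Theorem~\ref{thm:LB}. Section~\ref{sec:faults} treats failures.

\section{The Random Phone Call Model and Direct Addressing}\label{sec:model}

We use the model of \cite{HM}.

\paragraph{The Network}
There are $n$ nodes with distinct IDs of $O(\log n)$ bits. At the start a node knows $n$ and its own ID, and it has private random bits.

\paragraph{Communication}
In each synchronous round a node may place one call, to a uniformly random node or to a node whose ID it has learned from an earlier call or message. It either PUSHes a message to the callee or PULLs one from it. A node may receive any number of calls. What it sends in a call depends only on its state at the start of the round and on that call. The algorithm is \emph{address-oblivious} if what a node sends does not depend on who is at the other end. IDs and the rumor cannot be guessed; they travel only along calls.

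\paragraph{Round-, Message-, and Bit-Complexity}
We count rounds, messages per node on average, and bits in total. An unanswered call counts as a message. \emph{With high probability} (w.h.p.) means with probability $1-n^{-C}$ for any fixed $C$. We assume that $n$ is large and put
\[
h=\lceil\log\log n\rceil .
\]

\paragraph{The (Fault-Tolerant) Broadcast Task}
The rumor starts at one or more nodes and must reach all nodes. An oblivious adversary may fail $F\le(1-\gamma)n$ nodes at the start, where $\gamma>0$ is a constant known to the algorithm. The other nodes are \emph{live}. As in \cite{HM}, an algorithm is \emph{fault-tolerant} if all but $o(F)$ live nodes end up in one cluster, and all of these learn the rumor if one of them had it. We allow failures throughout Sections~\ref{sec:clusterings}--\ref{sec:spread}.

\section{Clusterings}\label{sec:clusterings}

In this section and the next, at least $\gamma n$ live nodes \emph{participate}. The other nodes ignore the messages described here.

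\subsection{Definition and Implementation of Clusterings}

Some participants are \emph{seeds}, and at most $4n/h^2$ others are \emph{followers}. Each follower has a \emph{class} in $\mathbb Z_4$ and one of four \emph{roles}: $i$-requester or $i$-relay, for $i\in\{1,2\}$. In a \emph{clustering} $\pi$ of a class, each follower $v$ of that class either points to a seed $\pi(v)$, by storing its ID, or has no pointer. The followers pointing to one seed form a \emph{cluster}.

For the analysis we group some followers into disjoint \emph{crews}. A crew consists of four followers of one class, one in each role, that always have the same pointer. Let $S_j$ be the set of the $j$ seeds with the smallest IDs, or of all seeds if there are fewer. Put $w_0=\gamma n/(100h^2)$.

\begin{definition}
A clustering is \emph{$(s,w)$-strong} if, for every integer $j\ge\log^3 n$, at least $\min\{js,w\}$ crews point into $S_j$.
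\end{definition}

\subsection{Cluster Coordination Primitives}

\begin{itemize}
\item $\Recruit(D)$. At most $\gamma n/(4D)$ participants are \emph{roots}, and each forms a \emph{team} by itself. The following three rounds are repeated $\lceil(4/\gamma)\log D\rceil$ times. First, every node of a team of size less than $D$ PUSHes its own ID and its root's ID to a random node. A participant without a team joins the team of the smallest sender that reached it. Second, new nodes report to their root. Third, the senders and the new nodes PULL from their root whether the team has reached size $D$.

\item $\Merge_i(\pi,\pi')$, for clusterings of two different classes. Every $i$-requester of the first class PUSHes a request to a random node. An $i$-relay $u$ of the second class \emph{serves} the request with the smallest sender among those it receives, by \emph{offering} the seed $\pi'(u)$ to that sender's cluster in $\pi$. In the resulting clustering, each cluster of $\pi$ points to its smallest offer, and has no pointer if it got none. Section~\ref{sec:build} schedules the messages that implement this.
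\end{itemize}

\begin{lemma}\label{lem:recruit}
Let $D\ge h$. Then $\Recruit(D)$ takes $O(\log D)$ rounds and w.h.p.\ $O(n)$ messages. Every team has fewer than $2D$ nodes. The indicators that the teams reach size $D$ dominate independent indicators of mean $1-o(1)$.
\end{lemma}
\begin{proof}
A team at most doubles per iteration, so it stays below $2D$. Hence at least $\gamma n/2$ participants never have a team. Expose the PUSHes of each iteration in the order of their senders' IDs. Given the past, each recruits a node with probability at least $\gamma/2$. There are at most $n$ recruits, so w.h.p.\ there are at most $4n/\gamma$ such PUSHes. Each causes $O(1)$ further messages.

For the same reason, the team sizes after $r$ iterations dominate independent copies of $\min\{D,Y_r\}$, where $Y_0=1$ and $Y_{r+1}=Y_r+\mathrm{Bin}(Y_r,\gamma/2)$. Since $\log(1+x)\ge x$ on $[0,1]$, the increments of $\log Y_r$ lie in $[0,1]$ and have conditional mean at least $\gamma/2$. By Azuma's inequality, $\log Y_r\ge\gamma r/4$ with probability $1-e^{-\Omega(\gamma^2r)}$.
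\end{proof}

\begin{lemma}\label{lem:merge}
Let $\pi$ be $(a,w)$-strong and $\pi'$ be $(s,w_0/2)$-strong, where $h^{10}\le a\le n^{0.99}$, $s\ge1$ and $w_0/2\le w\le w_0$. Then w.h.p.\ $\Merge_i(\pi,\pi')$ is $(as/h^5,\,(1-4h^{-2})w)$-strong.
\end{lemma}
\begin{proof}
Put $d=\lfloor a/h^2\rfloor$. Under $\pi$, at least $w$ crews point to the first $\lceil w/a\rceil$ seeds. Split the crews of each of these clusters into \emph{groups} of exactly $d$. This leaves out at most $\lceil w/a\rceil d\le 2w/h^2$ crews, so there are $g\ge(1-2h^{-2})w/d$ groups.

Fix $j\ge\log^3n$. Let $Y$ be the set of $i$-relays of the crews that point into $S_j$ under $\pi'$. Then $y=|Y|\ge\min\{js,w_0/2\}\ge\log^3 n$. In expectation at most $4y/h^2$ requests land in $Y$, so w.h.p.\ fewer than $y/2$ do. Expose the requests in the order of their senders' IDs. While fewer than $y/2$ have landed in $Y$, the next one is served by a relay in $Y$ with conditional probability at least $y/(2n)$.

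Call a group \emph{successful} if one of its requests is served by a relay in $Y$. Its cluster then points into $S_j$ after the merge. Outside the unlikely event above, the successes dominate independent indicators of mean
\[
q=1-e^{-dy/(2n)}\ \ge\ (1-h^{-2})\min\Bigl\{1,\frac{dy}{4n\ln h}\Bigr\},
\]
where the inequality holds by concavity. We have $gq\ge\log^2n$, so w.h.p.\ at least $(1-h^{-2})gq$ groups succeed. They contain at least
\[
(1-4h^{-2})\,w\,\min\Bigl\{1,\frac{dy}{4n\ln h}\Bigr\}
\]
crews. If $y\ge w_0/2$, the minimum is $1$, because $d\ge h^8/2$. Otherwise $y\ge js$, and the second term gives $\Omega(jas/(h^4\ln h))\ge jas/h^5$ crews. A union bound over $j\le n$ finishes the proof.
\end{proof}

\section{Building Large Clusters in $\log_\lambda\log n$ Rounds}\label{sec:build}

\subsection{Overview}

Suppose that clusters of size $s_t$ are available after round $t$. By Lemma~\ref{lem:merge}, merging the clustering of round $t-1$ twice with that of round $t$ gives clusters of size about $s_{t-1}s_t^2$. We complete both merges by round $t+3$.

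Two things make this possible. The requesters send their requests in round $t$, while the relays are still PULLing their new pointers. Also, the offers for the second merge are collected before the outcome of the first merge is known, and each seed forwards only its smallest one. A new stage starts in every round, and the four classes take turns.

Algorithm~\ref{alg:build} gives the details. Its parameter $z$ is $\log^3n$ or $n^{2/3}$. We put $s_t=h^{5+5\lambda^t}$ and let $t^*$ be the least $t$ with $s_t\ge zh^2$. The clustering $\pi_t$ belongs to class $t \bmod 4$. Requests are always sent, even without a pointer. Any other action that needs a missing value is skipped.

\begin{algorithm}[htb]
\caption{$\Build(z)$}\label{alg:build}
\begin{enumerate}
\item With $D=h^{20}$, each participant becomes a seed with probability $1/(h^2D)$.
\item Run $\Recruit(D)$ with the seeds as roots. Each recruit becomes a follower, picks a class and a role uniformly at random, and points to its root. This defines $\pi_0,\dots,\pi_3$.
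\item Number the following rounds from $1$. For $t=1,\dots,t^*-3$, \emph{stage $t$} is:
\begin{description}
\item[Round $t$.] Each $i$-requester $v$ of class $t-1$ PUSHes $(i,v,\pi_{t-1}(v))$ to a random node.
\item[Round $t+1$.] Each $i$-relay $u$ of class $t$ takes the $i$-request of round $t$ with the smallest sender $v$, and PUSHes the $i$-offer $\pi_t(u)$ to the seed $\pi_{t-1}(v)$.
\item[Round $t+2$.] Each seed $x$ lets $\alpha(x)$ be its smallest $1$-offer of this stage, and forwards its smallest $2$-offer to $\alpha(x)$ by a PUSH. Each follower $v$ of class $t-1$ PULLs $\alpha(x)$ from $x=\pi_{t-1}(v)$.
\item[Round $t+3$.] Each such follower PULLs from $\alpha(x)$ the smallest offer forwarded to $\alpha(x)$ in round $t+2$. This is $\pi_{t+3}(v)$.
\end{description}
\item The followers of class $t^*$ report to their seeds under $\pi_{t^*}$. A seed with at least $z$ reports becomes a \emph{leader}. The followers PULL the outcome, and those of a leader become its \emph{members}.
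\end{enumerate}
\end{algorithm}

\subsection{Correctness Proof}

\begin{lemma}\label{lem:build}
$\Build(z)$ takes $\log_\lambda\log z\pm O(\log h)$ rounds. W.h.p.\ it uses $O(n)$ messages and produces between $\gamma n/(400h^2)$ and $4n/h^2$ members. Every leader has at least $z$ members.
\end{lemma}
\begin{proof}
The schedule is feasible. A follower that obtains $\pi_t$ in round $t$ PUSHes in round $t+1$, as a requester or as a relay, and PULLs in rounds $t+3$ and $t+4$. A seed PUSHes at most once per round. Its reply to all PULLs of a round is the same pair of IDs, one for each of two stages. The round count follows from the definition of $t^*$ and Lemma~\ref{lem:recruit}.

W.h.p.\ the number of seeds lies between $\gamma n/(2h^2D)$ and $2n/(h^2D)$, so there are at most $4n/h^2$ followers. The $O(h)$ stages therefore cost $o(n)$ messages.

Call a seed \emph{good} if its team has at least $D/20$ followers for each of the 16 pairs of class and role. By Lemma~\ref{lem:recruit}, the indicators of being good dominate independent indicators of mean $3/4$. So w.h.p.\ at least half of $S_j$ is good for every $j\ge\log^3n$. Forming as many crews as possible in each team makes $\pi_0,\dots,\pi_3$ all $(D/40,w_0)$-strong. Note that $D/40\ge s_3$.

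Stage $t$ computes
\[
\pi_{t+3}=\Merge_2\bigl(\Merge_1(\pi_{t-1},\pi_t),\,\pi_t\bigr).
\]
Its $1$-requests and $2$-requests are independent of each other and of $\pi_{t-1}$ and $\pi_t$. From $\lambda^4=2\lambda+1$ we get $s_{t+3}=s_{t-1}s_t^2/h^{10}$. Also $h^{10}\le s_t\le(zh^2)^\lambda\le n^{0.99}$ for $t\le t^*$. There are $O(h)$ merges, and together they lose a $o(1)$ fraction of $w_0$. By induction and Lemma~\ref{lem:merge}, w.h.p.\ every $\pi_t$ is $(s_t,w_0/2)$-strong.

Finally, at least $w_0/2$ crews point into $S_j$ under $\pi_{t^*}$, for $j=\lceil w_0/(2s_{t^*})\rceil$. Seeds of $S_j$ that are not leaders account for at most $jz\le w_0/h^2$ of them. This leaves at least $w_0/4$ members.
\end{proof}

\section{Informing All Nodes with Linear Message Complexity}\label{sec:spread}

\subsection{Overview}

$\Build$ involves only a small fraction of the nodes. Reaching the others by random PULLs takes $\log\log n$ rounds, which we cannot afford to add at the end. We therefore run these PULLs during $\Build$. The rumor is not yet available then, so each node PULLs the ID of an \emph{anchor} instead. An anchor has enough helpers to fetch the final result in $O(1)$ rounds. Algorithm~\ref{alg:spread} lists the steps.

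\begin{algorithm}[htb]
\caption{$\Spread$}\label{alg:spread}
\begin{enumerate}
\item Run $\Build(\log^3n)$ with all live nodes participating. Call its leaders \emph{anchors} and its members \emph{agents}.
\item Run $\Recruit(\lfloor\gamma h^2/16\rfloor)$ with the agents as roots, passing on the ID of each root's anchor. A node that has obtained an anchor is \emph{attached}.
\item Run $\Build(n^{2/3})$ with the nodes attached so far as participants, and with $\gamma'=\gamma^2/20000$ in place of $\gamma$. In each of its rounds, every live unattached node PULLs from a random node and adopts that node's anchor, if it has one.
\item Each member from Step 3 PULLs from a random node, which replies with its leader if it is also such a member. Members PUSH the replies to their leaders. They then PULL the smallest ID their leader has seen in this step, including its own.
\item Each agent PULLs this ID from a random node and, if it gets it, PUSHes it to its anchor. Each attached node then PULLs the ID from its anchor.
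\item Nodes holding the rumor PUSH it to the node with this ID. All attached nodes then PULL it from there.
\end{enumerate}
\end{algorithm}

\subsection{Correctness Proof}

\begin{lemma}\label{lem:attach}
W.h.p.\ at least $\gamma'n$ nodes are attached after Step 2, and the PULLs for anchors in Step 3 cost $O(n)$ messages. At least $h/2$ rounds before the end of Step 3, at most $\max\{F,n^{3/4}\}$ live nodes are unattached. If $F\le n^{3/4}$, all live nodes are attached at its end.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:build} the number of agents is small enough for $\Recruit$. By Lemma~\ref{lem:recruit}, w.h.p.\ at least half of their teams reach size $\lfloor\gamma h^2/16\rfloor$. This gives $\gamma'n$ attached nodes. Every later PULL for an anchor succeeds with probability at least $\gamma'$, so w.h.p.\ there are $O(n)$ of them.

Let $u$ be the fraction of nodes that are live and unattached, and let $f=F/n$. In one round each such node stays unattached independently with probability $u+f\le1-\gamma'$. So w.h.p.\ $u\le1/6$ after $O(1)$ rounds. While $u\ge\max\{f,n^{-1/4}\}$, a round w.h.p.\ reduces $u$ to at most $3u^2$, as in \cite{KSSV}. Thus $3u$ is squared in each round, and this ends within $h$ rounds. Step 3 lasts at least $2h$ rounds, so at least $h/2$ remain. If $f\le n^{-1/4}$, each remaining PULL fails with probability at most $2n^{-1/4}$, and w.h.p.\ every live node succeeds.
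\end{proof}

\begin{lemma}\label{lem:leader}
W.h.p., after Step 5 all attached nodes hold the ID of the same live node.
\end{lemma}
\begin{proof}
Let $\ell$ be the leader from Step 3 with the smallest ID. It has at least $n^{2/3}$ members. Each leader's members make at least $n^{2/3}$ random PULLs in Step 4, so w.h.p.\ one of them finds a member of $\ell$. Hence all $\Omega(n/h^2)$ members learn $\ell$. Each anchor has at least $\log^3n$ agents, and each agent finds a member with probability $\Omega(h^{-2})$. So w.h.p.\ every anchor learns $\ell$ and passes it on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Without failures, Lemmas~\ref{lem:attach} and \ref{lem:leader} show that Step 6 informs all nodes. Steps 1 and 2 take $O(\log h)$ rounds, Step 3 takes $\log_\lambda\log n+O(\log h)$, and the rest takes $O(1)$. Each step uses $O(n)$ messages. Before Step 6, a message contains $O(1)$ IDs and flags and does not depend on its recipient. So $O(n\log n+nb)=O(nb)$ bits are sent. Fault tolerance is Theorem~\ref{thm:faults} below.
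\end{proof}

\section{The Matching Lower Bound}\label{sec:LB}

We want to bound the number of nodes that know a given node. A bound for typical nodes is not enough, since an algorithm can send its calls to exceptional ones. We therefore move to a tree, where different branches are independent. We bound in expectation how far an \emph{adversarial} outside can spread its influence into a branch. Parallel repetition then turns this into a bound that holds for every node.

We use the parameters
\[
T=\lfloor\log_\lambda\log n\rfloor,\quad \delta=1/h,\quad \Lambda=(1+3\delta)\lambda,\quad G_t=2^{h^7\Lambda^t},\quad k=\lceil\log_\lambda(44h)\rceil,\quad m=\lceil\log^7n\rceil .
\]
For large $n$ they satisfy $3^k=O(h^{3.3})$ and
\begin{equation}\label{eq:Lambda}
\Lambda^2\le2,\qquad \Lambda\le1+1/\Lambda,\qquad 2+1/\Lambda\le(1-5\delta)\Lambda^3 .
\end{equation}
The last inequality follows from $\lambda^3=2+1/\lambda$.

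\subsection{Executions on a Tree}

Take the directed Cayley graph of the free group on $nT$ generators, with $n$ generators of each color $1,\dots,T$. Every node marks one outgoing edge of each color, independently and uniformly. We keep the marked edges, forget the generators, and consider the component of the identity $o$. The edge of color $s$ leads to the node's random partner for round $s$.

Each node also gets an independent \emph{label}. It consists of a uniformly random ID, the node's random bits, and a flag that makes it a source with probability $1/n$. Truncating the random bits changes probabilities arbitrarily little, so we take the label set to be finite. Each node numbers its edges in random order, so that nodes can be named by paths.

This random structure is invariant under the group. Hence every nonnegative invariant function $f$ of it and of two nodes satisfies the \emph{mass transport} identity $\E\sum_vf(o,v)=\E\sum_xf(x,o)$. For an invariantly defined family of sets $S(x)$, define its \emph{load} by
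\[
\widehat S(v)=|\{x: v\in S(x)\}| .
\]
Then $\E\,\widehat S(o)=\E|S(o)|$. We omit the argument $o$ when no confusion can arise.

Fix an algorithm. We give the nodes full information. The \emph{state} of $v$ at time $0$ contains the labels of $v$ and its neighbors, and the colors, directions and numbers of its edges. In round $s+1$, node $v$ calls a node $p_{s+1}(v)$ mentioned in its state. Caller and callee are \emph{partners}, and each appends the other's time-$s$ state to its own. A state determines everything the node would have seen under the algorithm, and $p_{s+1}(v)$ is the node the algorithm would call. If the algorithm is idle or the state is inconsistent, then $p_{s+1}(v)=v$. We call this the \emph{real execution}.

Let $K_s(v)$ be the set of nodes mentioned in the state of $v$ at time $s$, and let
\[
I_s(y)=\{v:y\in K_s(v)\}.
\]
The set $K_{s+1}(v)$ is the union of $K_s(v)$ and the sets $K_s(u)$ of the partners $u$, each of which intersects $K_s(v)$. So $K_s(v)$ is a subtree of diameter at most $2\cdot3^s$.

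All sets below lie within distance $4^T$ of the node that defines them. Such a ball has at most $V=2^{\log^6n}$ nodes. By mass transport, an event of probability $\eta$ at $o$ occurs somewhere in the ball with probability at most $V\eta$. Our basic failure probability is $2^{-m}$. Each of at most $T$ inductive steps multiplies it by $V^{O(1)}$, so it stays below $2^{-m/2}$. We say that statements with such failure probabilities hold \emph{almost always}, and we use them throughout the ball. The exceptions change the expectation of a quantity bounded by $V^2$ by less than $1$.

\subsection{Scouts}

A scout is a passive observer that will be used to track an adversary's influence.

\begin{definition}
A \emph{scout} is a deterministic rule which, started at a node $x$, grows sets of \emph{members} $J_0\subseteq J_1\subseteq\cdots$, and at time $s$ reads the states of the nodes in $J_s$. Each $J_s$ is split into a \emph{core} $C_s$ and a \emph{fringe} $P_s$. Initially $J_0=C_0$ consists of $x$ and its out-neighbors. Put $N_{-1}=\emptyset$ and
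\[
N_s=\bigcup_{v\in J_s}K_s(v),\qquad M_s=N_{s-1}\cup\bigcup_{v\in P_s}K_s(v).
\]
From what it has read by time $s$, the scout chooses sets
\[
A_{s+1}\subseteq M_s,\quad |A_{s+1}|\le G_s+|P_s|,\qquad B_{s+1}\subseteq N_s,\quad |B_{s+1}|\le 2G_{s-1}+|C_s| .
\]
Then
\[
C_{s+1}=J_s\cup p_{s+1}(J_s)\cup A_{s+1}\cup B_{s+1},\qquad P_{s+1}=p_{s+1}^{-1}(J_s)\setminus C_{s+1}.
\]
\end{definition}

Note that $J_s\subseteq C_{s+1}\subseteq N_s$. Every new member is mentioned in the current state of an old member, so $N_s$ is a subtree containing $x$.

\subsection{The Branch Game}

Removing an edge leaves two \emph{branches}. The \emph{top} of a branch is its endpoint of that edge, and its \emph{type} is the color and direction of the edge. The type determines the distribution of the branch. Each type occurs as one side of an outgoing edge of $o$.

In the \emph{branch game}, a player who cannot see the branch takes the place of everything outside it. At time $0$ the player supplies the label and edge number of the outer endpoint and is shown those of the top. Nodes of the branch behave as before. Round $s+1$ has three steps.
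\begin{enumerate}
\item The player is shown the calls from the branch to the outside, with the callers' states.
\item The player chooses nodes of the branch to call, and is shown their states.
\item The player supplies a state for the outside party of each of these calls.
\end{enumerate}
Let $O_s$ be the set of branch nodes mentioned in what the player was shown up to time $s$, with $O_{-1}=\emptyset$. A play is \emph{legal} if the following hold in each round $s+1$. The player calls at most $G_s$ nodes, all in $O_s$. At most $2G_{s-1}$ of them are not in $O_{s-1}$. The supplied states mention no branch node outside $O_s$. The game lasts $t\le T$ rounds and is finite.

\begin{lemma}\label{lem:legal}
Let $c$ be the top of a branch, and suppose $|I_s(c)|\le G_s$ for all $s<t$. Then the real execution is a legal play on this branch.
\end{lemma}
\begin{proof}
At time $s$, outside nodes know no branch nodes beyond $O_s$. Those that know any branch node lie in $I_s(c)$, since the sets $K_s(v)$ are connected. It remains to bound the calls to nodes not in $O_{s-1}$. For $s=0$ there is at most one. For $s\ge1$, consider an outside node that is not in $I_{s-1}(c)\cup p_s(I_{s-1}(c))$. At time $s$ it can know branch nodes only from its own callee in round $s$. That callee is outside, so these nodes lie in $O_{s-1}$. Thus at most $2G_{s-1}$ outside nodes know any other branch node.
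\end{proof}

The next lemma is the standard parallel repetition bound for a single prover \cite{Gol}.

\begin{lemma}\label{lem:product}
Suppose each of $m$ games on independent branches has a winning condition that depends only on its own branch and play, and no strategy wins it with probability above $p$. A player who plays all $m$ games, interleaved in any order, wins all of them with probability at most $p^m$.
\end{lemma}
\begin{proof}
Each observation is a function of one branch and of the moves made in its game. So, given the history, the branches are independent, and each is conditioned only on the history of its own game. Let $\nu_i$ be the best probability of winning game $i$ from its current history. A move in game $i$ cannot increase $\nu_i$, and an observation preserves its conditional expectation. Neither changes any other $\nu_j$. Hence $\prod_i\nu_i$ is a supermartingale. It starts at most at $p^m$ and ends at the conditional probability of winning all games.
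\end{proof}

\begin{lemma}\label{lem:simulate}
Fix a deterministic legal strategy, played on one side of an outgoing edge of $o$. There is a scout that, started at $o$ in the real execution, has the following property for all $s$.
\begin{enumerate}
\item[(1)] Every branch node outside $J_s$ has the same state at time $s$ in the play as in the real execution, and this state mentions only branch nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K_{s+1}(v)$ meets both sides of the edge, then so does $K_s(v)$ or the set $K_s(u)$ of a partner $u$. By induction, for any scout started at $o$, every node whose set $K_s$ meets both sides lies in $J_s$. This gives the second half of (1).

Our scout simulates the play and maintains two more invariants.
\begin{enumerate}
\item[(2)] $O_s\subseteq N_s$. The branch nodes mentioned in the play state of a member lie in $N_s$, and they lie in $M_s$ if the member is in $P_s$.
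\item[(3)] The scout knows the player's view and the play states of its members in the branch.
\end{enumerate}
All three hold at time $0$. Assume them at time $s$. By (1), only members call the outside in round $s+1$ of the play. So by (3) the scout can compute the calls of its members and of the player. It puts into $A_{s+1}$ the branch nodes called by $P_s$, and the nodes of $O_{s-1}$ called by the player. It puts into $B_{s+1}$ the branch nodes called by $C_s$, and the other nodes called by the player. These choices are allowed, by (2) and legality.

A call between two branch nodes outside $J_s$ occurs in the play exactly when it occurs in the real execution, and it carries the same states. Every other call, in either execution, has all its branch endpoints in $J_{s+1}$. This proves (1) at time $s+1$.

In round $s+1$ of the play, the player and the nodes $v\in J_{s+1}$ receive three kinds of states: supplied states, play states of nodes in $J_s$, and real states of branch nodes $u\notin J_s$. In the last case $u$ lies in $J_{s+1}$ or is a real partner of $v$. Either way its time-$s$ state is part of a state that the scout reads at time $s+1$. The same is true of the time-$s$ state of a new member. This proves (3) and the claims about $N_{s+1}$ in (2).

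Finally, a node $v\in P_{s+1}$ is called neither by the player nor by a node of $J_s$. Apart from the play state of its callee in $J_s$, it receives what it receives in the real execution. So the branch nodes it mentions lie in $N_s\cup K_{s+1}(v)\subseteq M_{s+1}$.
\end{proof}

\subsection{From Expectation to Every Node}

To \emph{read} a node is to reveal its label and its edges.

\begin{lemma}\label{lem:explore}
There is a procedure that computes $I_s(v)$ and the time-$s$ state of $v$ by reading nodes one at a time, starting at $v$, each adjacent to one read before. It reads all of $K_s(v)$. If $|I_r|\le G_r$ almost always for all $r\le s$, it almost always reveals at most $G_s^{10}$ edges.
\end{lemma}
\begin{proof}
For $s=0$, read $v$ and its neighbors. For time $s+1$, run the time-$s$ procedure on $v$, on $p_{s+1}(v)$, on every $u\in I_s(v)$, and on every node of $I_s(u)$ for these $u$. Any caller of $u$ lies in $I_s(u)$, so this finds all calls of round $s+1$ from or to $I_s(v)$. These calls determine $I_{s+1}(v)$ and the new state of $v$.

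There are at most $G_s^2+1\le G_s^3$ recursive invocations. So the time-$s$ procedure invokes the base case at most $\prod_{r<s}G_r^3\le G_s^{3/(\Lambda-1)}\le G_s^8$ times. Each base case reveals at most $G_0^2$ edges.
\end{proof}

Fix a time $t$. The \emph{trail} of a node $x$ is either $K_t(x)$ for all $x$, or $N_t(x)$ for one fixed scout started at each $x$. The \emph{score} of a play is the number of branch nodes whose trail leaves the branch. For a scout this means that, run on the states of the play, it reads by time $t$ a state that mentions an outside node. The score depends only on the branch and the play.

\begin{lemma}\label{lem:concentrate}
Let $k<t\le T$, and suppose $|I_s|\le G_s$ almost always for all $s<t$. Suppose that on every type of branch, every legal strategy has expected score at most $Z$, where $Z\ge1$. Then almost always at most $G_t^\delta Z$ trails contain $o$ in the real execution.
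\end{lemma}
\begin{proof}
Put $r=t-k$, $Q=G_r^{11}$ and $\theta=2QZ$. A play is \emph{won} if it is legal and scores more than $\theta$. A strategy about to move illegally can instead stop calling and supply empty states. So by Markov's inequality no strategy wins with probability above $1/(2Q)$.

Call the sets $K_r(u)$ \emph{hops}. For a node $y$, run the time-$r$ procedure of Lemma~\ref{lem:explore} on $y$ and then on all of $I_r(y)$. Abort if more than $Q$ edges are revealed. Almost always this does not happen, and then the set $R(y)$ of nodes read contains every hop that contains $y$.

Condition on a completed exploration. At most $Q$ branches hang off $R(y)$. They are independent, each with the distribution of its type. Fix $m$ of them and fix everything outside them. The real execution is then a joint play of $m$ games by one player, who simulates the rest of the tree and passes calls between the branches. This player carries out step 1 of a round in all games, then step 2, then step 3. By Lemma~\ref{lem:product}, the probability that some $m$ of the branches are won is at most $\binom Qm(2Q)^{-m}\le2^{-m}$. Together with Lemma~\ref{lem:legal}, this shows that almost always, for every $y$ near $o$,
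\begin{equation}\label{eq:few}
\text{fewer than $m$ branches hanging off $R(y)$ have real score above $\theta$.}
\end{equation}

The rest of the argument is deterministic. If two nodes lie in a common set $K_s(u)$ with $s\ge r$, then the edges of the path between them are covered by $3^{s-r}$ hops. This follows by induction on $s$. A node in the trail of $x$ is linked to $x$ by a chain of at most $t+2$ sets $K_t(u)$. So its path to $x$ is covered by $L=(T+2)3^k$ hops.

Let $Z_i(y)$ count the nodes $x$ whose trail contains $y$ and whose path to $y$ is covered by at most $i$ hops. Then $Z_0(y)\le1$. Consider a node $x$ counted by $Z_i(y)$ that lies in a branch hanging off $R(y)$, with top $c$. It contributes to the score of that branch, and its trail contains $c$. One of the covering hops contains $y$. That hop lies in $R(y)$, so it covers no edge between $c$ and $x$. Hence $x$ is counted by $Z_{i-1}(c)$. By \eqref{eq:few},
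\[
Z_i(y)\le (Q+1)+Q\theta+m\max_c Z_{i-1}(c).
\]
Therefore $Z_L(o)\le4(m+1)^LQ^2Z$. Finally, $Q^2=G_t^{22\Lambda^{-k}}\le G_t^{\delta/2}$ by the choice of $k$, and $4(m+1)^L=2^{O(h^{5.3})}\le G_0^{\delta/2}$.
\end{proof}

\subsection{The Growth Bound}

\begin{lemma}\label{lem:growth}
For every $t\le T$ and every scout:
\begin{enumerate}
\item[(a)] $|I_t|\le G_t$ almost always;
\item[(b)] $\widehat P_t\le G_t^{1-2\delta}$ almost always, and $\E|C_t|\le6G_{t-1}$;
\item[(c)] $\widehat N_t\le G_{t+2}^{1-3\delta}$ almost always.
\end{enumerate}
\end{lemma}
\begin{proof}
Almost always all degrees near $o$ are at most $m$. For $t\le k$, all the sets in question have radius $O(k3^k)$. Their sizes and loads are then at most $m^{O(k3^k)}\le G_0^{1/2}$, which gives the claims. Now let $t\ge k$ and assume the claims up to time $t$, for all scouts.

\emph{Proof of (b).} By mass transport, (b) at time $t$ gives $\E|J_t|\le G_t^{1-\delta}$. Hence
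\[
\E|C_{t+1}|\le3\,\E|J_t|+G_t+2G_{t-1}\le6G_t .
\]
Since $C_t\subseteq N_{t-1}$, almost always
\[
\widehat J_t\le\widehat N_{t-1}+\widehat P_t\le G_{t+1}^{1-3\delta}+G_t\le G_{t+1}^{1-2\delta}.
\]
A node places only one call, so $\widehat P_{t+1}(v)\le\widehat J_t(p_{t+1}(v))$. This proves (b) at time $t+1$. In particular $\E|J_{t+1}|\le G_{t+1}^{1-\delta}$.

\emph{Proof of (a).} Take the trails $K_{t+1}(x)$. By Lemma~\ref{lem:simulate}, the score of a legal strategy is at most $|J_{t+1}(o)|$ for some scout. Lemma~\ref{lem:concentrate} with $Z=G_{t+1}^{1-\delta}$ now gives (a).

\emph{The second moment of the core.} Write $C_{t+1}=U\cup W$, where
\[
U=P_t\cup p_{t+1}(P_t)\cup A_{t+1}\subseteq M_t,\qquad W=C_t\cup p_{t+1}(C_t)\cup B_{t+1}\subseteq N_t .
\]
By (b) at time $t$, we have $\E|U|\le4G_t$ and $\E|W|\le20G_{t-1}$.

Suppose $y\in M_t(x)\setminus N_{t-1}(x)$, so that $y\in K_t(v)$ for some $v\in P_t(x)$. The callee of $v$ in round $t$ lies in $J_{t-1}(x)$, so it did not know $y$. Thus $v$ knew $y$ already or learned it from a caller, that is, $v\in I_{t-1}(y)\cup p_t(I_{t-1}(y))$. Almost always there are at most $2G_{t-1}$ such nodes $v$, and each has $\widehat P_t(v)\le G_t$. By \eqref{eq:Lambda},
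\[
\widehat U\le\widehat M_t\le G_{t+1}+2G_{t-1}G_t\le3G_{t-1}G_t .
\]
Also $\widehat W\le\widehat N_t\le G_{t+2}\le G_t^2$ almost always. Multiplying each of these bounds by the corresponding mean gives
\begin{equation}\label{eq:second}
\E\,\widehat C_{t+1}^{\,2}=O(G_{t-1}G_t^2).
\end{equation}

\emph{Proof of (c).} Take the trails $N_{t+1}(x)$ of a scout $\sigma$. Fix a legal strategy, and let $\tau$ be its scout from Lemma~\ref{lem:simulate}. Let $x$ be a branch node such that $J^\sigma_{t+1}(x)$ and $J^\tau_{t+1}(o)$ are disjoint in the real execution. By Lemma~\ref{lem:simulate} and induction on time, $\sigma$ started at $x$ reads the same states in the play as in the real execution, and they mention only branch nodes. So $x$ does not score.

If the two sets are not disjoint, consider the first time $s$ at which $J_s^\sigma(x)$ and $J_s^\tau(o)$ share a node $v$. This node cannot lie in both fringes, since its single callee $p_s(v)$ would then have been shared at time $s-1$. So $v$ lies in one of the two cores, and it stays there. Omitting the index $t+1$, the score is therefore at most
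\[
\sum_{v\in J^\tau(o)}\widehat C^\sigma(v)+\sum_{v\in C^\tau(o)}\widehat J^\sigma(v).
\]
By mass transport and $\widehat J=\widehat C+\widehat P$, its expectation is at most
\[
2\,\E[\widehat C^\sigma\widehat C^\tau]+\E[\widehat C^\sigma\widehat P^\tau]+\E[\widehat P^\sigma\widehat C^\tau].
\]
The first term is $O(G_{t-1}G_t^2)$, by \eqref{eq:second} and Cauchy--Schwarz. The other two are $O(G_tG_{t+1})$, by (b) at time $t+1$. By \eqref{eq:Lambda}, the total is
\[
O\bigl(G_t^{2+1/\Lambda}\bigr)=O\bigl(G_{t+3}^{1-5\delta}\bigr)\le G_{t+3}^{1-4\delta}.
\]
Lemma~\ref{lem:concentrate} now gives (c) at time $t+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $t$ be the largest integer with $G_t\le n^{1/50}$. Since $\log\Lambda=\log\lambda+O(1/h)$, we have $t=\log_\lambda\log n-O(\log h)$, and $t\le T$.

In the actual network, draw the random partners for $T$ rounds in advance, and define states and the sets $I_s$ as on the tree. Every node that knows the rumor after $t$ rounds lies in $I_t(x_0)$, where $x_0$ is the source. The procedure of Lemma~\ref{lem:explore} also computes this set correctly.

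Run that procedure from $x_0$ in the network, and from $o$ in the tree conditioned on $o$ being a source. Stop either run if it reveals more than $n^{1/5}$ edges. We couple the two runs, one read at a time. While $O(n^{1/5})$ nodes have been seen, the following have probability $O(Tn^{-4/5})$ per read: a new edge of the network leads to a node already seen, an ID repeats in the tree, or the tree shows a second source. In each color, the numbers of new incoming edges in the two runs are binomial variables at total variation distance $O(n^{-4/5})$. So the runs agree with probability $1-O(Tn^{-3/5})$.

The conditioning multiplies failure probabilities on the tree by at most $n$. By Lemmas~\ref{lem:explore} and \ref{lem:growth}, the run on the tree almost always finishes within $G_t^{10}\le n^{1/5}$ edges and finds $|I_t(o)|\le G_t$. Hence $|I_t(x_0)|\le n^{1/50}$ with probability $1-O(n^{-1/2})$.
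\end{proof}

\section{Fault Tolerance}\label{sec:faults}

The analysis of Sections~\ref{sec:clusterings}--\ref{sec:spread} already allows failures. It remains to count the live nodes that are left out.

\begin{theorem}\label{thm:faults}
Let $F\le(1-\gamma)n$ nodes be failed obliviously at the start. Then $\Spread$ keeps its round-, message- and bit-complexity. W.h.p.\ all but $F/\log^{\Omega(1)}n$ live nodes learn the ID of a common live leader, and all live nodes do if $F\le n^{3/4}$. These nodes all learn the rumor if one of them had it.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:leader} it suffices to count the live nodes that are unattached after Step 3. Lemma~\ref{lem:attach} covers the case $F\le n^{3/4}$. Otherwise it leaves at most $F$ such nodes, with at least $h/2$ rounds to go. Each of their PULLs independently reaches a node attached in Step 2 with probability at least $\gamma'$. By a Chernoff bound, w.h.p.\ at most $2F(1-\gamma')^{h/2}=F/\log^{\Omega(1)}n$ of them fail every time.
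\end{proof}

\end{document}
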